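\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\E}{{\mathcal E}}

\numberwithin{equation}{section}

\begin{document}
\title{Hodge cycles and the $j$-map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Arapura's theorem on the Hodge conjecture for fibre powers of a very general elliptic surface in a family with injective Kodaira-Spencer map. By comparing Jordan blocks, we reduce the problem to a single surface which does not depend on the parameter.
\end{abstract}

In \cite[thm 2.1]{arapura}, Arapura considered a family of nonisotrivial elliptic surfaces $\E_\lambda\to Y_\lambda$, smooth over $U_\lambda\subset Y_\lambda$, with fibrewise first cohomology $L$. Assuming that the Kodaira-Spencer map on $Gr^1_FH^1(U_\lambda,L)$ is injective for one $\lambda$, he proved the Hodge conjecture for the fibre powers of a very general member. This extended a theorem of Gordon \cite{gordon} on elliptic modular surfaces. The difficulty is to exclude Hodge cycles in the groups $H^1(U_\lambda,S^{2q-1}L)$. Arapura does this by computing the Kodaira-Spencer maps of all these groups, using direct images of mixed Hodge modules and the Katz-Oda construction for Higgs complexes.

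We replace this infinitesimal analysis by a topological observation. After a finite base change, a very general Hodge cycle extends to the total space $U$ of the curves $U_\lambda$. Now fibre $U$ by the $j$-invariant instead of by $\lambda$. The monodromy of $S^kL$ around $j=\infty$ has a Jordan block of size $k+1$, and for $k\ge 3$ this is too large to occur in the first cohomology of the new fibres. Hence the cycle comes from the base of the new fibration, a fixed curve $C$. The cohomology of $C$ does not move with $\lambda$, so the hypothesis forces $Gr^1_FH^1(C,L)=0$, and then $C$ carries no such cycles. No Kodaira-Spencer map is ever computed: we use only that it kills flat sections. The general Leray criterion of \cite{arapura}, which rests on intersection cohomology, is not needed either.

The reduction to symmetric powers by invariant theory is taken from \cite{gordon, arapura}. The isomorphism of lemma \ref{lemma:gr} appears in the proof of \cite[lemma 2.2]{arapura}, and lemma \ref{lemma:generic} goes back to Deligne. We include proofs of all three. Using the Leray sequence of a pencil to show that twisted $H^1$ comes from a curve is familiar for local systems of rank one \cite{arapuraG, dimca}. Comparing a family with a pullback from the $j$-line by a quadratic twist is also standard; see for instance \cite{lvovski}. What appears to be new is the use of these devices, together with the local monodromy theorem, for the present problem.

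\section{Hodge cycles and local systems}

Varieties are complex algebraic, and coefficients are rational. A Hodge cycle of weight $2p$ in a mixed Hodge structure $H$ is an element of $W_{2p}H\cap F^pH_\C$, or equivalently a morphism $\Q(-p)\to H$. The Hodge conjecture for a smooth, possibly open, variety $V$ asserts that for every $p$, all such cycles in $H^{2p}(V)$ are algebraic. Morphisms are strict \cite[2.3.5]{deligne2}. So an injective morphism is injective on each $Gr_F^p$, and an element is a Hodge cycle as soon as its image is one. In particular, a nonzero Hodge cycle of weight $2p$ is nonzero in $Gr^p_F$.

For a dominant morphism $g:M'\to M$ of smooth connected varieties, the image of $\pi_1(M')$ has finite index in $\pi_1(M)$. Therefore, for any local system $N$,
\begin{equation}\label{eq:inj}
g^*:H^1(M,N)\to H^1(M',g^*N)\quad\text{is injective.}
\end{equation}
Call a morphism \emph{good} if it is obtained from a smooth projective morphism by deleting a relative normal crossing divisor. Good morphisms are topological fibre bundles. By resolution of singularities and generic smoothness, a dominant morphism of smooth quasiprojective varieties is good over a dense Zariski open subset of its target.

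\begin{lemma}[cf.\ {\cite[7.5]{deligneK3}}]\label{lemma:generic}
Let $V\to\Lambda$ be good, with $\Lambda$ smooth and connected. For very general $\lambda$, every Hodge cycle of weight $2p$ in $H^{2p}(V_\lambda)$ has a finite monodromy orbit, and all its parallel transports are Hodge cycles.
\end{lemma}

\begin{proof}
Let $\bar V\to\Lambda$ be the compactification. The map $H^{2p}(\bar V_\lambda)\to W_{2p}H^{2p}(V_\lambda)$ is a surjection of polarizable Hodge structures \cite[3.2.17]{deligne2}, so Hodge cycles lift, and we may assume $V=\bar V$. On the universal cover of $\Lambda$, each of the countably many flat rational classes is Hodge either everywhere or on a proper analytic subset. Take $\lambda$ outside the images of these subsets. (The images of their components are in fact closed algebraic subvarieties \cite{cdk}.) The Hodge cycles at $\lambda$ then remain Hodge under parallel transport. Monodromy acts on them preserving a lattice and a definite form, the polarization, so it acts through a finite group.
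\end{proof}

We use the following results of Zucker \cite[\S\S 13--15]{zucker}. Let $\iota:C\to\bar C$ be the smooth completion of a smooth affine curve, let $\Sigma=\bar C-C$, and let $N$ be a polarizable variation of Hodge structure of weight $k$ on $C$ with quasi-unipotent local monodromy. Then $H^1(C,N)$ has a mixed Hodge structure, functorial in $C$ and $N$, with these properties.
\begin{enumerate}
\item[(Z1)] If the local monodromy is unipotent, and $\mathcal N$ is the canonical extension of $N\otimes\mathcal O_C$ to $\bar C$, then
$$Gr^p_FH^1(C,N)=\HH^1\bigl(\bar C,\ Gr^p_F\mathcal N\xrightarrow{Gr\nabla}Gr_F^{p-1}\mathcal N\otimes\Omega^1_{\bar C}(\log\Sigma)\bigr).$$
\item[(Z2)] $W_{k+1}H^1(C,N)=H^1(\bar C,\iota_*N)$. Thus this subspace is unchanged when points are deleted from $C$.
\item[(Z3)] If $g:V\to C$ is smooth and projective, the Leray injection $H^1(C,R^kg_*\Q)\to H^{k+1}(V)$ is a morphism of mixed Hodge structures.
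\end{enumerate}

A family of elliptic curves will mean a smooth projective one with a zero section. We write $L, L', L_0$ for the fibrewise first cohomology of families $\E,\E',\E_0$. If the $j$-invariant is nonconstant, the monodromy group has finite index in $SL_2(\Z)$, so the symmetric powers $S^kL$ are irreducible.

\begin{lemma}\label{lemma:gr}
For a family of elliptic curves over a smooth affine curve $C$, and any $q\ge1$,
$$Gr^q_FH^1(C,S^{2q-1}L)\cong Gr^1_FH^1(C,L).$$
\end{lemma}

\begin{proof}
The local monodromy becomes unipotent on the Galois cover which trivializes the $3$-torsion. Since we can take Galois invariants, it is enough to give a natural isomorphism in the unipotent case. The filtered canonical extension then commutes with tensor operations. Its graded pieces for $L$ are a line bundle $M$ in degree $1$ and $M^{-1}$ in degree $0$. For $S^{2q-1}L$, the pieces in degrees $q$ and $q-1$ are therefore again $M$ and $M^{-1}$. By the Leibniz rule, the two complexes in (Z1) differ only by a factor of $q$ in the differential.
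\end{proof}

\section{The Leray sequence of the $j$-map}

Let $\E\to U$ be a family of elliptic curves with nonconstant $j$-invariant over a smooth connected quasiprojective variety. Let $\bar C$ be the smooth projective curve whose function field is the algebraic closure of $\C(j)$ in $\C(U)$. As $U$ is normal, $j$ factors through a morphism
$$\varphi:U\to\bar C$$
with connected general fibre.

\begin{prop}\label{prop:descent}
Suppose that $k\ge3$ is odd and $H^1(U,S^kL)\ne0$. Then there is a family of elliptic curves $\E'$ over a dense open set $C^\circ\subset\bar C$, such that $\E\cong\varphi^*\E'$ over $U^\circ=\varphi^{-1}C^\circ$, and
$$\varphi^*:H^1(C^\circ,S^kL')\to H^1(U^\circ,S^kL)$$
is an isomorphism.
\end{prop}

\begin{proof}
Choose $C^\circ$ on which $j\ne0,1728,\infty$, and a family $\E_0\to C^\circ$ with invariant $j$. The fibrewise isomorphisms between $\E$ and $\varphi^*\E_0$ form an \'etale double cover $\tilde U\to U^\circ$, possibly disconnected. Let $\chi$ be its sign local system. Then $\E$ is the quadratic twist of $\varphi^*\E_0$ by $\chi$, and since $k$ is odd, $S^kL=\varphi^*S^kL_0\otimes\chi$. Shrink $C^\circ$ so that $U^\circ$ and $\tilde U$ are good over it. The Leray sequence of $\varphi$ begins
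\begin{equation}\label{eq:lerayj}
0\to H^1(C^\circ,S^kL_0\otimes\varphi_*\chi)\to H^1(U^\circ,S^kL)\to H^0(C^\circ,S^kL_0\otimes R^1\varphi_*\chi).
\end{equation}

We claim that the last group is zero. As $S^kL_0$ is irreducible and self-dual, a nonzero element would embed it in $R^1\varphi_*\chi$, and hence in the local system formed by the groups $H^1(\Phi)$, where $\Phi$ is the fibre of $\tilde U\to C^\circ$. Let $T$ denote monodromy around a pole of $j$ in $\bar C$. The compactified fibre $\bar\Phi$ gives an exact sequence
$$0\to H^1(\bar\Phi)\to H^1(\Phi)\to\Q^{I},$$
where $I$ is the finite set of boundary components, which $T$ permutes. By the local monodromy theorem \cite[thm 6.1]{schmid}, $(T^m-1)^2=0$ on $H^1(\bar\Phi)$ for sufficiently divisible $m>0$. Thus $(T^m-1)^3=0$ on $H^1(\Phi)$ for some even $m>0$. But $T$ acts on $L_0$ as $\pm\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b\neq0$. So $T^m$ acts on $S^kL_0$ as a single unipotent Jordan block of size $k+1\ge4$. This proves the claim.

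The middle group of \eqref{eq:lerayj} is nonzero by \eqref{eq:inj}, so $\chi'=\varphi_*\chi$ is nonzero. As the fibres are connected, $\chi'$ has rank one and $\chi=\varphi^*\chi'$. Take $\E'$ to be the quadratic twist of $\E_0$ by $\chi'$. Then $\E\cong\varphi^*\E'$, and the first map of \eqref{eq:lerayj} is the required isomorphism.
\end{proof}

\section{Fibre powers of elliptic surfaces}

We work in the setting of \cite[\S 2]{arapura}. It consists of flat projective morphisms $\E\xrightarrow{f}Y\to\Lambda$, a section of $f$, and a divisor $S\subset Y$, subject to the following conditions.
\begin{enumerate}
\item The variety $\Lambda$ is smooth and connected, $Y\to\Lambda$ is a smooth family of curves, and $S$ is \'etale over $\Lambda$.
\item Each $f_\lambda:\E_\lambda\to Y_\lambda$ is a nonisotrivial, relatively minimal elliptic surface with discriminant locus $S_\lambda$.
\item These data are topologically locally trivial over $\Lambda$.
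\end{enumerate}
Put $U=Y-S$ and $L=R^1f_*\Q|_U$. The hypothesis of the theorem concerns the variation of mixed Hodge structure formed by the groups $H^1(U_\lambda,L)$. If $\nabla$ is its Gauss-Manin connection, the rule $s\mapsto\nabla s\bmod F^1$, for sections $s$ of $F^1$, defines a map of vector bundles with fibres
$$\kappa_\lambda:Gr^1_FH^1(U_\lambda,L)\to Gr^0_FH^1(U_\lambda,L)\otimes T^*_\lambda\Lambda.$$

Fix $n>0$, and let $g:V\to U$ be the $n$th fibre power of $\E|_U$. If $f_\lambda$ is semistable, let $X_\lambda\supset V_\lambda$ be a projective toroidal resolution \cite{kkms} of the $n$th fibre power of $\E_\lambda\to Y_\lambda$, for example the blow-up of \cite[lemme 5.5]{deligneM}.

\begin{thm}[Arapura]\label{thm:main}
Assume that $\kappa_\lambda$ is injective for at least one $\lambda$. Then for very general $\lambda$, the Hodge conjecture is true for $V_\lambda$, and also for $X_\lambda$ if $f_\lambda$ is semistable.
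\end{thm}

Injectivity of $\kappa_\lambda$ is an open condition, so it survives passage to a dense Zariski open subset or a connected finite \'etale cover of $\Lambda$. We may therefore assume that $\Lambda$ is affine and $V\to\Lambda$ is good. The hypothesis is used only through the next lemma.

\begin{lemma}\label{lemma:fixed}
Let $H$ be a mixed Hodge structure and $r:H\to H^1(U,L)$ a linear map, such that each restriction $r_\lambda:H\to H^1(U_\lambda,L)$ is an injective morphism of mixed Hodge structures. Then $Gr^1_FH=0$.
\end{lemma}

\begin{proof}
For $h\in F^1H_\C$, the classes $r_\lambda(h)$ form a flat section of $F^1$. So $r_\lambda$ embeds $Gr^1_FH$ in $\ker\kappa_\lambda$ for every $\lambda$.
\end{proof}

\begin{lemma}\label{lemma:vanish}
Let $q\ge1$. A global flat section $\gamma_\lambda\in H^1(U_\lambda,S^{2q-1}L)$, which is a Hodge cycle of weight $2q$ for every $\lambda\in\Lambda$, is zero.
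\end{lemma}

\begin{proof}
Since $H^0(U_\lambda,S^{2q-1}L)=0$, the Leray sequence of the bundle $U\to\Lambda$ shows that the section comes from a class $\gamma\in H^1(U,S^{2q-1}L)$. Suppose $\gamma\ne0$. If $q=1$, this contradicts lemma \ref{lemma:fixed} with $H=\Q(-1)$.

If $q\ge2$, proposition \ref{prop:descent} gives $\gamma|_{U^\circ}=\varphi^*\beta$ with $\beta\in H^1(C^\circ,S^{2q-1}L')$, and $\beta\neq0$ by \eqref{eq:inj}. By nonisotriviality, $\varphi$ is nonconstant on each $U_\lambda$. So pullback from $C^\circ$ to $U_\lambda\cap U^\circ$ is an injective morphism of mixed Hodge structures, and it follows that $\beta$ is a Hodge cycle.

Enlarge $C^\circ$ to $C\subset\bar C$ by adding the points around which $L'$ has trivial monodromy. The family $\E'$ has good reduction at these points, and the isomorphism of variations $L\cong\varphi^*L'$ extends by continuity to $\varphi^{-1}C$. By (Z2), $\beta$ extends to a nonzero Hodge cycle in $H^1(C,S^{2q-1}L')$. Lemma \ref{lemma:gr} now gives
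\begin{equation}\label{eq:nonzero}
Gr^1_FH^1(C,L')\ne0.
\end{equation}

On the other hand, lemma \ref{lemma:fixed} applies to $H=H^1(C,L')$. To see this, let $\Delta$ be a small disk around a point $c\in\varphi(U)-C$. Since $j(c)\ne\infty$, the monodromy $T_c\in SL_2(\Z)$ of $L'$ has finite order. It is not the identity, so $T_c-1$ is invertible over $\Q$, and $H^1(\Delta-c,L')=0$. Thus for $\alpha\in H$, the class $\varphi^*\alpha$ on $\varphi^{-1}C$ vanishes on $\varphi^{-1}(\Delta-c)$. By Mayer-Vietoris, it glues with the zero classes on the sets $\varphi^{-1}\Delta$ to a class $r(\alpha)\in H^1(U,L)$, which is unique by \eqref{eq:inj}. In
$$H\xrightarrow{r_\lambda}H^1(U_\lambda,L)\to H^1(U_\lambda\cap\varphi^{-1}C,L)$$
the second map and the composite are pullbacks along nonconstant maps of curves. They are injective morphisms of mixed Hodge structures, and hence so is $r_\lambda$. Therefore $Gr^1_FH=0$, contradicting \eqref{eq:nonzero}.
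\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $\lambda$ as in lemma \ref{lemma:generic}, and let $\gamma\in H^{2p}(V_\lambda)$ be a Hodge cycle. The curve $U_\lambda$ is affine, because $j$ is a nonconstant regular function on it. So there is an exact sequence
$$0\to H^1(U_\lambda,R^{2p-1}g_*\Q)\to H^{2p}(V_\lambda)\to H^0(U_\lambda,R^{2p}g_*\Q)\to0.$$
The last term consists of the $SL_2$-invariants of degree $2p$ in $H^*(E)^{\otimes n}$, where $E$ is a smooth fibre of $f_\lambda$. By the first fundamental theorem of invariant theory \cite[prop F.13]{fh}, the ring of invariants is generated by the point classes of the factors and the symplectic tensors in $H^1(E)\otimes H^1(E)$ for pairs of factors. These are the classes of the divisors
$$\{x_a=0\}\qquad\text{and}\qquad\{x_a=x_b\}-\{x_a=0\}-\{x_b=0\},$$
which are defined on all of $V_\lambda$. After subtracting an algebraic class, we may thus assume that $\gamma$ lies in the first term, where it is a Hodge cycle by (Z3).

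The representation theory of $GL_2$ splits the variation $R^{2p-1}g_*\Q=\wedge^{2p-1}(L^{\oplus n})$, over all of $U$, into summands $S^{2q-1}L(q-p)$ with $1\le q\le p$. By lemma \ref{lemma:generic}, the corresponding components of $\gamma$ extend to flat sections of Hodge cycles over a connected finite \'etale cover of $\Lambda$. They vanish by lemma \ref{lemma:vanish}, applied over that cover. This proves the conjecture for $V_\lambda$.

Now let $f_\lambda$ be semistable. Given a Hodge cycle on $X_\lambda$, we can subtract the closure of an algebraic cycle on $V_\lambda$ to make its restriction to $V_\lambda$ zero. By \cite[8.2.8]{deligne3}, it is then a sum of Gysin images of classes on desingularizations of the components of $X_\lambda-V_\lambda$. The cohomology of a smooth complete toric variety is spanned by algebraic cycles \cite[\S5.2]{fulton}, so it is enough to see that these desingularizations can be taken toric.

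Near a fibre of type $I_b$, the surface $\E_\lambda$ is the quotient by $b\Z$ of a neighbourhood of the boundary in the toric surface with rays $(i,1)$, $i\in\Z$ \cite[chap I, \S4]{amrt}. Its fibre power is the analogous quotient by $(b\Z)^n$, for the fan of cones over the tiling of $\R^n\times\{1\}$ by unit cubes. A toroidal resolution is given by a periodic regular subdivision of this fan. Every ray of the subdivision is interior to its support, so the corresponding divisor is a smooth complete toric variety. These divisors map holomorphically, hence algebraically, and birationally onto the components of the fibre of $X_\lambda$. This completes the proof.
\end{proof}

\begin{rmk}
The construction of $\beta$ in lemma \ref{lemma:vanish} does not involve $\kappa_\lambda$. So in any family satisfying (1)--(3), for $q\ge2$ and very general $\lambda$, the Hodge cycles in $H^1(U_\lambda,S^{2q-1}L)$ are pulled back from one elliptic surface, which is independent of the parameter after a finite base change.
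\end{rmk}

\end{document}
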